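\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{main}{Main Theorem}
\newcommand{\ax}[2]{\Sigma_{#1}\text{-}\mathrm{#2}}
\newcommand{\Pow}{\mathcal{P}}

\title{The Exact Consistency Strength of\\ $\Sigma_n$-correct Forcing Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goodman showed that $\Sigma_n$-correct forcing axioms can be forced from a cardinal supercompact for $C^{(n-1)}$. I prove that for proper forcing and for ccc forcing this hypothesis is optimal at every level $n\geq2$. In particular, the $\Sigma_2$-correct Proper Forcing Axiom, which holds in Baumgartner's model of PFA, is equiconsistent with a supercompact cardinal, and the $\Sigma_3$-correct version is equiconsistent with an extendible cardinal. The same holds for the corresponding versions of Martin's Axiom. For $n\geq 3$, every model of either axiom is a proper forcing extension of a model of Goodman's hypothesis.
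\end{abstract}

\section*{Introduction}

The main theorem of Goodman's dissertation (\cite{Go}, Theorem 3.1.6) says that if $\kappa$ is supercompact for $C^{(n-1)}$ and $\Gamma$ is an $n$-nice forcing class, then a poset in $\Gamma$ forces $\ax{n}{CFA}_{<\kappa}(\Gamma)$. Niceness is a list of iterability and definability conditions, which proper forcing and ccc forcing satisfy for $n\geq2$. The hypothesis amounts to supercompactness when $n=2$ and to extendibility when $n=3$. This paper proves the converse.

\begin{main}
For every $n\geq 2$, the following are equiconsistent over ZFC:
\begin{enumerate}[(1)]
\item There is a cardinal supercompact for $C^{(n-1)}$.
\item The $\Sigma_n$-correct Proper Forcing Axiom, $\ax{n}{CPFA}$.
\item $\Sigma_n$-correct Martin's Axiom, $\ax{n}{CMA}$.
\end{enumerate}
\end{main}

The lower bounds come from three sharper statements:
\begin{itemize}
\item PFA and the parameter-free $\Sigma_2$ maximality principle for proper forcing together imply that $\omega_2$ is supercompact in an inner model (Theorem \ref{thm:pfa}).
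\item For any class $\Gamma$ of ccc posets, $\ax{2}{CFA}_{<\kappa}(\Gamma)$ implies that $\kappa$ is supercompact in an inner model (Theorem \ref{thm:ccc}).
\item For $n\geq3$ and any class $\Gamma$ of proper posets containing Cohen forcing, $\ax{n}{CFA}_{<\kappa}(\Gamma)$ implies that $V$ is a proper forcing extension of a model in which $\kappa$ is supercompact for $C^{(n-1)}$ (Theorem \ref{thm:ground}).
\end{itemize}

The equiconsistencies in \cite{Go} concern bounded axioms, whose large cardinals fit inside $L$. The closest earlier result at the level of supercompactness is due to Viale and Weiss \cite{VW}. They showed that if PFA is forced by a proper poset with the $\kappa$-cover and $\kappa$-approximation properties which collapses an inaccessible $\kappa$ to $\omega_2$, then $\kappa$ was supercompact. Here nothing is assumed about how the universe was obtained. Fuchino and Usuba \cite{FU} proved an equiconsistency much higher up, by showing that a tightly generic hyperhuge cardinal is hyperhuge in the mantle. Like Usuba \cite{U2}, I use an argument of Solovay \cite{So} to place elementary embeddings inside inner models.

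Section 1 collects the results quoted from elsewhere. Section 2 studies models which are correct about stationary sets of countable sets. Section 3 treats $n=2$, where the inner model is built by stretching a set-sized model. Section 4 treats $n\geq3$, where the key is a uniqueness theorem for grounds. Section 5 deduces the Main Theorem and answers questions from \cite{Go}. It ends with the classes which I cannot handle, most notably stationary set preserving forcing. Nothing is claimed about $n=1$, that is, about PFA alone.

\section{Preliminaries}

\subsection{Notation and the Axioms}

Throughout, $\kappa>\omega_1$ is regular. For transitive $M$, write $M_\alpha=M\cap V_\alpha$. For $Z\prec H_\theta$, let $\pi_Z:Z\to\bar Z$ be the transitive collapse. Call $Z$ \emph{$\kappa$-small} if $\kappa\in Z$, $|Z|<\kappa$ and $Z\cap\kappa\in\kappa$. In that case every element of $Z$ of size less than $\kappa$ is a subset of $Z$, and $\pi_Z$ fixes every element of $Z\cap H_\kappa$.

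The set of countable subsets of $D$ is written $[D]^\omega$. A subset of it is stationary if for every $F:D^{<\omega}\to D$ it has a member closed under $F$.

Forcing classes are definable and contain the trivial poset. By a \emph{class of proper (ccc) posets} I mean a class all of whose members ZFC proves to be proper (ccc). A formula is \emph{provably $\Gamma$-persistent} if ZFC proves that its truth is preserved by all forcing in $\Gamma$. I use the Miyamoto--Asper\'o form of the axioms, which is equivalent to the other forms by \cite{Go}, Theorem 3.2.5.

\begin{definition}
$\ax{n}{CFA}_{<\kappa}(\Gamma)$ says the following. Suppose that $\phi$ is a provably $\Gamma$-persistent $\Sigma_n$ formula, $\theta\geq\kappa$, $b\in H_\theta$, and some poset in $\Gamma$ forces $\phi(\check b)$. Then the set of $Z\prec H_\theta$ such that $b\in Z$ and $\phi(\pi_Z(b))$ holds is stationary in $[H_\theta]^{<\kappa}$.
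\end{definition}

$\ax{n}{CPFA}$ is the case of proper forcing with $\kappa=\omega_2$. $\ax{n}{CMA}$ is the case of ccc forcing with $\kappa=2^{\aleph_0}$, which is then weakly inaccessible if $n\geq2$ (\cite{Go}, Proposition 8.1.1). The maximality principle $\ax{2}{MP}_{proper}(\emptyset)$ says that a $\Sigma_2$ sentence is true if it is provably persistent for proper forcing and some proper poset forces it. Both this principle and PFA follow from $\ax{2}{CPFA}$ (\cite{Go}, Proposition 3.1.4).

\subsection{Large Cardinals, Grounds, and Guessing Models}

$C^{(n)}$ is the $\Pi_n$-definable club of $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. The reader may take the following as the definition of our large cardinals. For $n=2$ the predicates can be omitted, which gives Magidor's characterization of supercompactness \cite{Ma}.

\begin{theorem}\label{thm:magidor}
(\cite{Go}, Proposition 2.3.9) For $n\geq2$, $\kappa$ is supercompact for $C^{(n-1)}$ iff for every $\eta>\kappa$ there are $\bar\eta<\kappa$ and an elementary embedding
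$$(V_{\bar\eta},\in,C^{(n-1)}\cap\bar\eta)\to(V_\eta,\in,C^{(n-1)}\cap\eta)$$
which sends its critical point to $\kappa$.
\end{theorem}

A \emph{ground} is an inner model of ZFC of which $V$ is a set forcing extension.

\begin{theorem}\label{thm:geology}
\begin{enumerate}[(1)]
\item (See \cite{Go}, 1.6.6--1.6.8) The grounds are uniformly definable as classes $W_r$, and ``$r$ defines a ground'' is $\Sigma_3$. For such $r$, if $\phi$ is $\Sigma_k$ or $\Pi_k$ with $k\geq2$, then ``$a\in W_r$ and $W_r\models\phi(a)$'' has the same complexity as $\phi$.
\item (Usuba \cite{U1}) Any two grounds have a common ground.
\end{enumerate}
\end{theorem}

A substructure $Z\prec H_\theta$ is \emph{internally club} if $Z\cap[Z]^\omega$ contains a club in $[Z]^\omega$. It is \emph{guessing} if whenever $X\subseteq d\in Z$ and $X\cap a\in Z$ for all countable $a\in Z$, there is $Y\in Z$ with $Y\subseteq d$ and $Y\cap Z=X\cap Z$.

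\begin{theorem}\label{thm:viale}
(\cite{Vi}, Theorem 4.4(1), based on \cite{VW} and work of Krueger) Under PFA, for every regular $\theta\geq\omega_2$ there are stationarily many internally club guessing $Z\prec H_\theta$ of size $\aleph_1$.
\end{theorem}

\section{Faithful Models}

Let $T$ be Zermelo set theory with foundation and choice, together with the assertions that each $V_\beta$ exists, that each set lies in some $V_\beta$, and that each well-founded extensional relation has a transitive collapse. It holds in $V_\alpha$ whenever $\alpha$ is a beth fixed point. A \emph{model} will mean a transitive set satisfying $T$ or an inner model of ZFC.

\begin{definition}
Let $N$ be a model, or a transitive set satisfying $ZFC^-$.
\begin{enumerate}[(1)]
\item $N$ is \emph{faithful} if whenever $N\models$ ``$B$ is stationary in $[D]^\omega$'', $B$ really is stationary in $[D]^\omega$.
\item $N$ is \emph{tight} if for all $x,y\in N$ and $f:x\to y$ there is $F\in N$ such that, for each $u\in x$, $f(u)\in F(u)\subseteq y$ and $F(u)$ is countable in $N$.
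\end{enumerate}
\end{definition}

Tightness is the covering property of Bukovsk\'y \cite{Bu}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item For sets $N$, both properties are $\Pi_1$. Faithfulness is provably preserved by proper forcing, and tightness by ccc forcing. Tightness implies faithfulness. Both hold of $H_\theta$ for regular $\theta>\omega$, and both pass to rank initial segments which are models.
\item Let $N$ be a faithful model and $\delta\in N$ an ordinal. Then $([\delta]^\omega)^N$ is stationary, so $N$ is correct about whether $\delta$ is countable and whether it has countable cofinality. If $cf(\delta)>\omega$, then $N$ is also correct about the stationarity of subsets of $\delta$ consisting of ordinals of cofinality $\omega$.
\item If $Z\prec H_\theta$, $\bar Z$ is faithful, $B,D\in Z$, and $B$ is stationary in $[D]^\omega$, then $B\cap Z$ is stationary in $[D\cap Z]^\omega$.
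\end{enumerate}
\end{lemma}
\begin{proof}
(1): In each definition, the only unbounded quantifier is a universal one over functions. Proper forcing preserves stationary subsets of $[D]^\omega$. A function $x\to y$ in a ccc extension is covered by a function $x\times\omega\to y$ in $V$, which a tight $N$ covers in turn. If $N$ is tight, then any $f:D^{<\omega}\to D$ is covered by a countable-valued $F\in N$, and any set stationary in $N$ has a member closed under $F$. The remaining assertions are immediate.

(2): Stationary sets are cofinal, which gives the first assertion. For the second, such a set $S$ is stationary in $\delta$ iff $\{a\in[\delta]^\omega\mid\sup a\in S\}$ is stationary, and this equivalence holds both in $N$ and in $V$.

(3): $\pi_Z(B)$ is stationary, and $\pi_Z$ acts pointwise on the members of $B\cap Z$.
\end{proof}

\begin{lemma}\label{lem:reflect}
Assume $\ax{n}{CFA}_{<\kappa}(\Gamma)$, where $n\geq2$ and $\Gamma$ is a class of proper posets. Let $\phi$ be a provably $\Gamma$-persistent $\Sigma_n$ formula such that some poset in $\Gamma$ forces $\phi(\check b)$. Then for every regular $\theta>\kappa$ with $b\in H_\theta$, there are stationarily many $\kappa$-small $Z\prec H_\theta$ such that $\phi(\pi_Z(b))$ holds and $\bar Z$ is faithful. If $\Gamma$ is a class of ccc posets, we can require $\bar Z$ to be tight.
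\end{lemma}
\begin{proof}
Apply the axiom, in a larger $H_{\theta'}$, to ``$\phi(b)$ holds and $h$ is faithful (tight)'' with $h=H_\theta$. Intersect the resulting substructures with $H_\theta$.
\end{proof}

We next show that a faithful model contains the traces of suitable substructures. For regular $\lambda$, a \emph{$\lambda$-splitting} is a sequence $\vec S=\langle S_\xi\mid\xi<\lambda\rangle$ of pairwise disjoint stationary subsets of $\lambda$ consisting of ordinals of cofinality $\omega$.

\begin{lemma}\label{lem:solovay}
(after Solovay \cite{So}; cf.\ \cite{VW}, Section 6) Let $\lambda>\kappa$ and $\theta>2^\lambda$ be regular, let $Z\prec H_\theta$ be $\kappa$-small, and let $\vec S\in Z$ be a $\lambda$-splitting. Suppose that either
\begin{enumerate}[(a)]
\item $\bar Z$ is faithful, or
\item $Z$ is internally club and guessing, and $\vec S$ belongs to a faithful model $K\in Z$ with at most $\aleph_1$ reals.
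\end{enumerate}
Then $\delta=\sup(Z\cap\lambda)$ has uncountable cofinality, and
$$Z\cap\lambda=\{\xi<\lambda\mid S_\xi\cap\delta\text{ is stationary in }\delta\}.$$
\end{lemma}
\begin{proof}
In both cases, any countable $a\subseteq Z\cap\lambda$ is contained in a countable $b\in Z$. If $a$ has no largest element and $\beta$ is the least ordinal in $Z$ with $\beta\geq\sup a$, then $\sup a=\sup(b\cap\beta)\in Z$. So $Z\cap\lambda$ is closed under countable suprema, and $cf(\delta)>\omega$. Hence if $S_\xi\cap\delta$ is stationary, it contains a point of $Z$. Since $\xi$ is definable from that point and $\vec S$, we get $\xi\in Z$.

Conversely, let $\xi\in Z\cap\lambda$ and let $C\subseteq\delta$ be club. In case (a), Lemma \ref{lem:basic}(3) shows that stationarily many $a\in[Z\cap\lambda]^\omega$ have $\sup a\in S_\xi$. Club many have $\sup a\in C$, so $C$ meets $S_\xi$.

In case (b), Lemma \ref{lem:basic}(2) lets us assume $C\in K$. The bounded subsets of $\omega_1$ in $K$ form an element of $Z$ of size $\aleph_1$, so they all lie in $Z$. Given a countable $a\in Z$, take a countable $b\in K\cap Z$ with $a\cap\lambda\subseteq b\subseteq\lambda$. The set $C\cap b$ is the image, under the increasing enumeration of $b$, of one of those bounded subsets. Hence $C\cap b\in Z$, and so $C\cap a\in Z$.

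By guessing, $C\cap Z=Y\cap Z$ for some $Y\in Z$ with $Y\subseteq\lambda$. Since $C\cap Z$ is unbounded in $\delta$, $Y$ is unbounded in $\lambda$. By elementarity, some $\beta\in S_\xi\cap Z$ is a limit point of $Y$. As $cf(\beta)=\omega$, it is a limit point of $Y\cap Z$, so $\beta\in C$.
\end{proof}

\begin{corollary}\label{cor:capture}
Let $K$ be a faithful model whose height $\alpha>\kappa$ is a beth fixed point. Let $\theta>\alpha$ be regular, and let $Z\prec H_\theta$ be $\kappa$-small with $K\in Z$. Suppose either that $\bar Z$ is faithful, or that $Z$ is internally club and guessing and $K$ has at most $\aleph_1$ reals. Then $\pi_Z\upharpoonright(Z\cap K_\eta)\in K$ for every $\eta\in Z\cap\alpha$.
\end{corollary}
\begin{proof}
Take a regular $\lambda\in Z\cap\alpha$ above $\kappa$ and $|V_\eta|$. By faithfulness and elementarity, $K\cap Z$ contains a $\lambda$-splitting and a surjection $f:\lambda\to K_\eta$. Lemmas \ref{lem:solovay} and \ref{lem:basic}(2) give $Z\cap\lambda\in K$. So $K$ contains $Z\cap K_\eta=f[Z\cap\lambda]$ and its collapsing map.
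\end{proof}

\section{The $\Sigma_2$-correct Axioms}

The definition of being a ground is too complex for a $\Sigma_2$-correct axiom to reflect. We instead obtain a faithful set model of height above $\kappa$ with few reals, and then stretch it through the ordinals.

\subsection{Finding a Faithful Model}

For an ordinal $\rho$ and an infinite ordinal $\nu$, let $\psi(\rho,\nu)$ say:
\begin{quote}
For every cardinal $\mu>\rho$ there is a faithful set model $N$ with $\mu,\nu\in N$ and $|N\cap\Pow(\nu)|<\mu$.
\end{quote}
Let $\psi^{t}(\rho,\nu)$ be the same statement with ``tight'' in place of ``faithful''.

\begin{lemma}\label{lem:seed}
The formulas $\psi$ and $\psi^t$ are $\Sigma_2$, and both hold if $2^{|\nu|}\leq\rho$. The first is provably preserved by proper forcing, and the second by ccc forcing.
\end{lemma}
\begin{proof}
For $\mu>2^{|\nu|}$, we can take $N=V_\alpha$ for a large beth fixed point $\alpha$. So only the set many $\mu\leq 2^{|\nu|}$ matter. With that restriction on $\mu$, either formula is true iff it holds in $V_\alpha$ for some beth fixed point $\alpha>\rho,\nu$, and this is $\Sigma_2$.

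For persistence, a cardinal $\mu>\rho$ of the extension is a cardinal of $V$. Its witness in $V$ is still a witness in the extension, by Lemma \ref{lem:basic}(1).
\end{proof}

\subsection{Stretching It}

\begin{theorem}\label{thm:stretch}
Let $N$ be a faithful set model with $\kappa\in N$. Suppose that for every beth fixed point $\alpha>\kappa$ there are a regular $\theta>\alpha$ and stationarily many $\kappa$-small $Z\prec H_\theta$ containing $\alpha$ such that:
\begin{enumerate}[(i)]
\item $N\cap\Pow(\pi_Z(\alpha))\subseteq\bar Z$;
\item either $\bar Z$ is faithful, or $Z$ is internally club and guessing and $N$ has at most $\aleph_1$ reals.
\end{enumerate}
Then $\kappa$ is supercompact in an inner model definable from $N_\kappa$.
\end{theorem}
\begin{proof}
Call $K$ a \emph{candidate} if it is a faithful model, its height is a beth fixed point above $\kappa$, and $K_\kappa=N_\kappa$. We show that there is a largest candidate of each height, and that these cohere.

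Fix $\alpha$, $\theta$ and $Z$ as in the hypothesis, and put $\bar\alpha=\pi_Z(\alpha)<\kappa$. By (i) and Mostowski collapsing, $\bar Z$ contains every set in $N$ whose transitive closure has size at most $\bar\alpha$ in $N$. For infinite $\xi<\bar\alpha$, let $\xi^*=((2^{|\xi|})^+)^{\bar Z}<\bar\alpha$. Then $N$ has no injection of $\xi^*$ into $\Pow(\xi)$, since such an injection would lie in $\bar Z$. By induction,
$$\beth_\beta^N\leq\beth_{2\cdot\beta}^{\bar Z}<\bar\alpha\qquad\text{for all }\beta<\bar\alpha.$$
So $\bar\alpha$ is a beth fixed point of $N$, and $N_{\bar\alpha}$ is a faithful model which belongs to $\bar Z$.

Faithfulness is $\Pi_1$, so $\bar Z$ believes that $N_{\bar\alpha}$ is faithful. Hence $\pi_Z^{-1}(N_{\bar\alpha})\in Z$ is a faithful model of height $\alpha$. By pressing down, there are a single faithful model $K^\alpha$ and a stationary set $\mathcal S_\alpha$ of $Z$ as in the hypothesis such that
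\begin{equation}\label{eq:collapse}
K^\alpha\in Z\quad\text{and}\quad\pi_Z(K^\alpha)=N_{\pi_Z(\alpha)}.
\end{equation}

\emph{$K^\alpha$ is a candidate.} Every $x\in H_\kappa$ belongs to some $Z\in\mathcal S_\alpha$ and is fixed by $\pi_Z$. So (\ref{eq:collapse}) gives $K^\alpha\cap H_\kappa=N\cap H_\kappa$. Also, for $\beta<\kappa$ the set $N_\beta$ is contained in some $\bar Z$, so all its subsets lie in $H_\kappa$. Induction on $\beta\leq\kappa$ now gives $(K^\alpha)_\beta=N_\beta$.

\emph{Every candidate $K$ of height $\beta\leq\alpha$ is contained in $K^\alpha$.} Choose $Z\in\mathcal S_\alpha$ with $K\in Z$. Since $K$ and $N$ have the same reals, (ii) allows us to apply Corollary \ref{cor:capture}. For each $\eta\in Z\cap\beta$, the set $\pi_Z(K_\eta)$ therefore belongs to $K$. It has rank less than $\kappa$, so it belongs to $N$. Thus $\pi_Z(K)\subseteq N_{\pi_Z(\alpha)}=\pi_Z(K^\alpha)$, and $K\subseteq K^\alpha$ by elementarity.

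It follows that $K^\alpha$ is definable from $\alpha$ and $N_\kappa$. If $\kappa<\beta<\alpha$ and $\beta$ is a beth fixed point, then $(K^\alpha)_\beta$ is a candidate containing $K^\beta$, so the two are equal. The union $K^*$ of all the $K^\alpha$ is thus transitive, almost universal, and closed under the G\"odel operations. By \cite{Je}, Theorem 13.9, it is an inner model of ZF. It satisfies choice because each $K^\alpha$ does.

Finally, given $\eta>\kappa$, choose $\alpha>\eta$ and $Z\in\mathcal S_\alpha$ with $\eta\in Z$, and let $\bar\eta=\pi_Z(\eta)<\kappa$. By (\ref{eq:collapse}), $\pi_Z(K^*_\eta)=N_{\bar\eta}=K^*_{\bar\eta}$. So $\pi_Z^{-1}$ restricts to an elementary embedding $K^*_{\bar\eta}\to K^*_\eta$ sending its critical point $Z\cap\kappa$ to $\kappa$. This embedding belongs to $K^*$ by Corollary \ref{cor:capture}. By Magidor's characterization, $\kappa$ is supercompact in $K^*$.
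\end{proof}

\begin{theorem}\label{thm:pfa}
PFA and $\ax{2}{MP}_{proper}(\emptyset)$ together imply that $\omega_2$ is supercompact in an inner model. In particular, $\ax{2}{CPFA}$ implies this.
\end{theorem}
\begin{proof}
Since $\omega_1$ is $\Delta_2$-definable and preserved by proper forcing, $\psi(\omega_1,\omega)$ is a provably persistent $\Sigma_2$ sentence. By Lemma \ref{lem:seed} it follows from CH, which a countably closed poset forces. So it is true. Taking $\mu=\omega_2$, we obtain a faithful model $N$ with $\omega_2\in N$ and at most $\aleph_1$ reals.

Given a beth fixed point $\alpha$ and a regular $\theta>\alpha$, Theorem \ref{thm:viale} provides stationarily many $\omega_2$-small, internally club, guessing $Z\prec H_\theta$ containing $\alpha$ and all $\aleph_1$ of the bounded subsets of $\omega_1$ in $N$. It remains to check condition (i) of Theorem \ref{thm:stretch}.

Let $\bar\alpha=\pi_Z(\alpha)$, let $X\in N\cap\Pow(\bar\alpha)$, and let $a\in\bar Z$ be countable. The set $\bar Z\cap[\bar\alpha]^\omega$ contains a club, and $N\cap[\bar\alpha]^\omega$ is stationary. So there is a countable $b\in N\cap\bar Z$ with $a\cap\bar\alpha\subseteq b\subseteq\bar\alpha$. Under the increasing enumeration of $b$, the set $X\cap b$ corresponds to a bounded subset of $\omega_1$ in $N$, and this subset lies in $\bar Z$. Hence $X\cap b\in\bar Z$, and so $X\cap a\in\bar Z$. Applying the guessing property to $\pi_Z^{-1}[X]$ gives $X\in\bar Z$.
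\end{proof}

For ccc forcing, guessing models are replaced by a comparison of tight models, which is proved in the appendix.

\begin{theorem}\label{thm:ccc}
If $\Gamma$ is a class of ccc posets and $\ax{2}{CFA}_{<\kappa}(\Gamma)$ holds, then $\kappa$ is supercompact in an inner model.
\end{theorem}
\begin{proof}
The formula ``$\nu=\omega_2$ and $\psi^t(\rho,\nu)$'' is $\Sigma_2$ and provably $\Gamma$-persistent. It holds of $\nu=\omega_2$ and $\rho=2^{\aleph_2}$, so by the axiom it holds of two ordinals below $\kappa$. Hence $\kappa>\omega_2$. Taking $\mu=\kappa$, we obtain a tight model $N$ with $\kappa\in N$ and $|N\cap\Pow(\omega_2)|<\kappa$.

Given a beth fixed point $\alpha>\kappa$, choose a larger one $\alpha'$ and a regular $\theta>\alpha'$. By Lemma \ref{lem:reflect}, there are stationarily many $\kappa$-small $Z\prec H_\theta$ which contain $\alpha$, $\alpha'$ and $N\cap\Pow(\omega_2)$, and for which $\bar Z$ is tight. For these $Z$, the model $\pi_Z(V_{\alpha'})$ is tight and includes $N\cap\Pow(\omega_2)$. By Lemma \ref{lem:compare}, it includes $N\cap\Pow(\pi_Z(\alpha))$. So Theorem \ref{thm:stretch} applies.
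\end{proof}

\section{The $\Sigma_n$-correct Axioms for $n\geq3$}

When $n\geq3$, we can reflect the statement that a set is a $\Sigma_{n-1}$-correct initial segment of some ground. The difficulty is that the reflected set may be an initial segment of a different ground. We therefore look for grounds which are determined by a small initial segment.

\begin{definition}
$R(\mu)$ says that $\mu>\omega_1$ is regular and that for every regular $\theta>\mu$ there are stationarily many $\mu$-small $Z\prec H_\theta$ with $\bar Z$ faithful. An inner model $W$ is \emph{anchored at $\mu$} if $W\models R(\mu)$ and there is a real $c$, Cohen generic over $W$, such that $W[c]$ is faithful.
\end{definition}

$R(\mu)$ is a version of Cox's diagonal reflection principle \cite{Co}. It is $\Pi_2$, since it holds iff it holds in $V_\alpha$ for every beth fixed point $\alpha>\mu$. An anchored model is faithful, because Cohen forcing is proper.

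\subsection{An Approximation Theorem}

The next two results use end-extensions of countable substructures, chosen along a Cohen real. Sakai and Veli\v ckovi\'c \cite{SV} combined stationary reflection with Cohen forcing in a similar way to prove tree properties at $\omega_2$.

Assume $R(\mu)$. Fix $H=H_\theta$ for a regular $\theta>\mu$, and a regular $\chi>2^{2^{|H|}}$. Call $Q\prec H_\chi$ \emph{suitable} if it is countable and contains $H$ and $\mu$. For $z\in H$, put
$$Q(z)=\{f(z)\mid f\in Q\text{ is a function with domain }H\}.$$
By the Tarski--Vaught test $Q(z)$ is suitable, and it includes $Q\cup\{z\}$. Every $\mu$-small $z\prec H$ is an element of $H$. Let $E(Q)$ be the set of $\mu$-small $z\prec H$ with
$$Q(z)\cap z=Q\cap H.$$

\begin{lemma}\label{lem:end}
If $Q$ is suitable and $w\in H$, then some $z\in E(Q)$ contains $w$.
\end{lemma}
\begin{proof}
Let $D=H\cup{}^HH$. Let $B$ be the set of $b\in[D]^\omega$ for which there is $w_b\in H$ such that no $\mu$-small $z\prec H$ satisfies
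$$\{w_b\}\cup(b\cap H)\subseteq z\quad\text{and}\quad\{f(z)\mid f\in b\cap{}^HH\}\cap z\subseteq b.$$
We need $Q\cap D\notin B$. Since $B\in Q$, it suffices to show that $B$ is nonstationary.

Suppose otherwise. Take a $\mu$-small $Z\prec H_\chi$ with $H\in Z$ and $\bar Z$ faithful, and put $z=Z\cap H$. By Lemma \ref{lem:basic}(3), some $b\in B\cap Z$ is closed under the partial map on $D\cap Z$ which sends $f$ to $f(z)$ when $f(z)\in z$. Since $b\in Z$, we have $b\cap H\subseteq z$, and we can choose $w_b\in z$. Then $z$ contradicts $b\in B$.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $W$ be anchored at $\mu$, and let $X$ be a set of ordinals such that $X\cap a\in W$ whenever $a\in W$ and $|a|^W<\mu$. Then $X\in W$.
\end{theorem}
\begin{proof}
Let $c$ witness that $W$ is anchored. Let $X\subseteq\gamma$, and suppose $X\notin W$. We use the notation above inside $W$, with $\theta>\gamma$. All cardinalities in this proof are computed in $W$.

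\emph{A tree of end-extensions.} Given a suitable $Q_\emptyset$ containing $\gamma$, define a tree $\mathcal T$ of finite sequences as follows. The immediate successors of $t$ are the sequences $t^\frown z$ with $z\in E(Q_t)$, and $Q_{t^\frown z}=Q_t(z)$. Then
\begin{equation}\label{eq:end}
Q_u\cap z=Q_t\cap H\qquad\text{whenever }t^\frown z\subseteq u\in\mathcal T.
\end{equation}
This follows by induction on $u$. Indeed, if $z'\in E(Q_u)$, then $z\in z'$ and so $z\subseteq z'$, whence $Q_u(z')\cap z=Q_u\cap z$.

In $W$, fix a sufficiently large regular $\chi'$, and let $P\prec H_{\chi'}$ be countable with $H_\chi,Q_\emptyset\in P$. Then $\mathcal T\in P$, and $Q_t\subseteq P$ for all $t\in\mathcal T\cap P$. By Lemma \ref{lem:end}, $\mathcal T\cap P$ is isomorphic in $W$ to $\omega^{<\omega}$. So $W[c]$ contains a $W$-generic branch $g$ through it. Put
$$q_g=H\cap\bigcup_{k<\omega}Q_{g\upharpoonright k}.$$

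In $W[c]$, the collection of all sets $q_g$ arising in this way, from any $Q_\emptyset$, $P$ and $g$, is stationary in $[H]^\omega$. To see this, let $F:H^{<\omega}\to H$ be in $W[c]$. It is covered by a countable-valued function in $W$, and if we put that function into $Q_\emptyset$, then $q_g$ is closed under $F$.

Since $W[c]$ is faithful, this collection is stationary in $V$. So we may fix $Q_\emptyset$, $P$ and $g$ such that $q_g$ is closed under the maps
$$a\mapsto X\cap a\quad(a\in H,\ |a|<\mu)\qquad\text{and}\qquad Y\mapsto\min(X\triangle Y)\quad(Y\in H,\ Y\subseteq\gamma).$$

\emph{Using genericity.} Let $x=X\cap\bigcup\{a\in P\cap H\mid |a|<\mu\}$. The union lies in $W$ and has size less than $\mu$, so $x\in W$. Since $q_g\subseteq P$, the set $q_g$ is closed under $a\mapsto x\cap a$ for $|a|<\mu$. Some $s\subseteq g$ forces this over $W$. Put $Q=Q_s$. We claim that
\begin{equation}\label{eq:trace}
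x\cap z\in Q(z)\qquad\text{for all }z\in E(Q)\cap P.
\end{equation}
Fix such a $z$ and let $t=s^\frown z$. By the choice of $s$, every extension of $t$ in $\mathcal T\cap P$ has a further extension $u\in\mathcal T\cap P$ with $x\cap z\in Q_u$. In particular, $x\cap z\in P$. By Lemma \ref{lem:end} and elementarity, there is $z'\in E(Q_t)\cap P$ with $x\cap z\in z'$. Choose $u\supseteq t^\frown z'$ with $x\cap z\in Q_u$. Then (\ref{eq:end}) gives $x\cap z\in Q_u\cap z'\subseteq Q_t$, which proves (\ref{eq:trace}).

\emph{Gluing the traces.} Let $y=x\cap Q$. For any $z\in E(Q)\cap P$ we have $y=(x\cap z)\cap Q$, so $y\in P$.

For arbitrary $z\in E(Q)$, two distinct subsets of $z$ which belong to $Q(z)$ differ at a point of $Q(z)\cap z\subseteq Q$. So there is at most one $y_z\in Q(z)$ with $y_z\subseteq z\cap\gamma$ and $y_z\cap Q=y$. By (\ref{eq:trace}), $y_z$ exists and equals $x\cap z$ when $z\in P$. Hence the statement
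$$y_z\text{ and }y_{z'}\text{ exist, and }y_z\cap z'=y_{z'}\cap z$$
holds for all $z,z'\in E(Q)\cap P$. Its other parameters lie in $P$, so it holds for all $z,z'\in E(Q)$. The set $Y=\bigcup_{z\in E(Q)}y_z$ therefore belongs to $H$, and $Y\cap z=y_z$ for every $z\in E(Q)$.

By Lemma \ref{lem:end}, choose $z\in E(Q)$ with $Y\in z$. Since $z\prec H$, $Y$ is the only subset of $\gamma$ in $z$ whose intersection with $z$ is $y_z$. Thus $Y$ is definable from elements of $Q(z)$, and so $Y\in Q(z)\cap z\subseteq q_g$. It follows that $\zeta=\min(X\triangle Y)$ lies in $q_g$, and hence in $P$. Choose $z'\in E(Q)\cap P$ with $\zeta\in z'$. Then $X\cap z'=y_{z'}=Y\cap z'$, a contradiction.
\end{proof}

\subsection{Recovering the Ground}

\begin{lemma}\label{lem:unique}
If two grounds $W$ and $W'$ are anchored at $\mu$ and $W_\mu=W'_\mu$, then $W=W'$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to show that every set of ordinals $X\in W'$ lies in $W$. Let $U$ be a common ground of $W$ and $W'$. Choose a regular $\lambda$ above $\mu$, $\sup X$, and the size of a poset by which $V$ is generic over $U$. A $\lambda$-splitting $\vec S$ of $U$ remains one in $V$, and hence in $W$.

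Let $a\in W$ with $a\subseteq\lambda$ and $|a|^W<\mu$. Working in $W$, use $R(\mu)$ to choose a $\mu$-small $Z\prec H_\theta$, for a regular $\theta>2^\lambda$, such that $a,\vec S\in Z$ and $\bar Z$ is faithful. Put $z=Z\cap\lambda$ and $\delta=\sup z$. By Lemma \ref{lem:solovay}, $W$ satisfies that $cf(\delta)>\omega$ and
$$z=\{\xi<\lambda\mid S_\xi\cap\delta\text{ is stationary in }\delta\}.$$
Both $W$ and $W'$ are faithful, so $W$, $V$ and $W'$ compute the right side in the same way. Hence $z\in W'$, and so $X\cap z\in W'$.

The order type of $z$ is less than $\mu$, and $W_\mu=W'_\mu$. So $W$ and $W'$ have the same subsets of $z$, and $X\cap z\in W$. Since $a\subseteq z$, we get $X\cap a\in W$. By Theorem \ref{thm:approx}, $X\in W$.
\end{proof}

\begin{theorem}\label{thm:ground}
Let $n\geq3$, and let $\Gamma$ be a class of proper posets containing Cohen forcing. If $\ax{n}{CFA}_{<\kappa}(\Gamma)$ holds, then $V$ is a proper forcing extension of a ground in which $\kappa$ is supercompact for $C^{(n-1)}$.
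\end{theorem}
\begin{proof}
Let $\Phi(x)$ say that there are $r$, $\alpha$ and $c$ such that:
\begin{enumerate}[(1)]
\item $r$ defines a ground $W_r$;
\item $W_r\models$ ``$\alpha\in C^{(n-1)}$ and $x=V_\alpha$'';
\item $c$ is a Cohen real over $x$;
\item for all $y$, if $W_r\models$ ``$y=V_\beta$ for some beth fixed point $\beta$'', then $y[c]$ is faithful.
\end{enumerate}
By Theorem \ref{thm:geology}, these clauses are respectively $\Sigma_3$, $\Pi_{n-1}$, $\Delta_1$ and $\Pi_2$. So $\Phi$ is $\Sigma_n$. The last two clauses say that $W_r[c]$ is a faithful Cohen extension of $W_r$. After proper forcing, grounds remain grounds and faithful models remain faithful. So $\Phi$ is provably $\Gamma$-persistent.

We apply the axiom to $\Phi$ twice. First, note that $R(\kappa)$ holds by Lemma \ref{lem:reflect}, and let $\beta\in C^{(n-1)}$ be above $\kappa$. Cohen forcing forces $\Phi(\check V_\beta)$, with $V$ as the ground. So there is a $\kappa$-small $Z_0$ such that $\Phi(\pi_{Z_0}(V_\beta))$ holds. Let $W$ be a ground witnessing this, and let $\mu=\pi_{Z_0}(\kappa)$. The model $\pi_{Z_0}(V_\beta)$ satisfies $R(\mu)$ and is $\Sigma_2$-elementary in $W$. Hence $W$ is anchored at $\mu$. Moreover $W_\mu\in\bar Z_0$, so $W_\mu\in H_\kappa$.

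We now verify the condition of Theorem \ref{thm:magidor} in $W$. Given $\eta>\kappa$, choose a beth fixed point $\alpha>\eta$ which lies in $(C^{(n-1)})^W$. Then $\Phi(W_\alpha)$ holds. Take a regular $\theta>\alpha$. By Lemma \ref{lem:reflect}, there is a $\kappa$-small $Z\prec H_\theta$ containing $W_\alpha$, $\eta$ and $\mu$ such that $\bar Z$ is faithful and $\Phi(\pi_Z(W_\alpha))$ holds.

Let $W'$ be a ground witnessing $\Phi(\pi_Z(W_\alpha))$, and put $\bar\alpha=\pi_Z(\alpha)$ and $\bar\eta=\pi_Z(\eta)$. Since $\pi_Z$ fixes $\mu$ and $W_\mu$, we have $W'_\mu=W_\mu$ and $W'_{\bar\alpha}\models R(\mu)$. As before, $W'$ is anchored at $\mu$. So $W'=W$ by Lemma \ref{lem:unique}. That is,
$$\pi_Z(W_\alpha)=W_{\bar\alpha}\quad\text{and}\quad\bar\alpha\in(C^{(n-1)})^W.$$

Both $W_{\bar\alpha}$ and $W_\alpha$ agree with $W$ about membership in $C^{(n-1)}$. Therefore $\pi_Z^{-1}$ restricts to an elementary embedding
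$$(W_{\bar\eta},\in,(C^{(n-1)})^W\cap\bar\eta)\to(W_\eta,\in,(C^{(n-1)})^W\cap\eta)$$
which sends its critical point to $\kappa$. By Corollary \ref{cor:capture} with $K=W_\alpha$, this embedding belongs to $W$. Hence $\kappa$ is supercompact for $C^{(n-1)}$ in $W$.

Finally, write $V=W[G]$. Some condition in $G$ forces that the ground model is faithful, and the poset below that condition is proper.
\end{proof}

\section{Consequences}

\subsection{Equiconsistency Results}

\begin{proof}[Proof of the Main Theorem]
By Goodman's theorem, a model of (1) has forcing extensions satisfying (2) and (3). Conversely, a model of (2) or (3) has an inner model of (1). For $n=2$ this is Theorem \ref{thm:pfa} or Theorem \ref{thm:ccc}, and for $n\geq3$ it is Theorem \ref{thm:ground}.
\end{proof}

The same proof lets us extend the list. For $n\geq3$, we may add $\ax{n}{CFA}_{<\kappa}(\Gamma)$ for any $n$-nice class $\Gamma$ of proper posets containing Cohen forcing. For $n=2$, we may add the axiom for any $2$-nice class of ccc posets, and also the theory $\mathrm{PFA}+\ax{2}{MP}_{proper}(\emptyset)$.

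Goodman separated level $n$ of the axioms from level $n+2$, and asked whether consecutive levels differ when $n>2$ (\cite{Go}, Question 2). For proper and ccc forcing they differ even in consistency strength.

\begin{corollary}
For $n\geq2$, each of $\ax{n+1}{CPFA}$ and $\ax{n+1}{CMA}$ implies that there are transitive set models of $\ax{n}{CPFA}$ and of $\ax{n}{CMA}$.
\end{corollary}
\begin{proof}
Let $W$ be a ground in which $\kappa$ is supercompact for $C^{(n)}$. In $W$, $\kappa$ is inaccessible, $\Sigma_{n+1}$-correct, and supercompact for $C^{(n-1)}$, and the existence of a cardinal with the last property is $\Sigma_{n+1}$ (\cite{Go}, 2.2.7, 2.3.3 and 2.3.9). So $W_\kappa$ is a model of ZFC with such a cardinal. Apply Goodman's theorem over a countable transitive model elementarily equivalent to $W_\kappa$.
\end{proof}

\subsection{Relationships with Other Axioms}

Goodman suggested in Section 6.2 of \cite{Go} that $\Sigma_3$-correct axioms might imply the Bedrock Axiom, which says that there is a minimal ground.

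\begin{corollary}
Each of $\ax{3}{CPFA}$ and $\ax{3}{CMA}$ implies the Bedrock Axiom.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:ground}, some ground has an extendible cardinal. By Usuba \cite{U2}, that ground has a least ground.
\end{proof}

The next result answers Question 6 of \cite{Go} negatively. Since the correct versions of Martin's Maximum imply MM, it also answers Question 5 there.

\begin{theorem}\label{thm:mm}
MM implies that every faithful model $N$ with $\omega_2\in N$ contains all the reals. Hence MM is inconsistent with $\ax{2}{MP}_{proper}(\emptyset)$, and in particular with $\ax{2}{CPFA}$.
\end{theorem}
\begin{proof}
Let $\vec S\in N$ be an $\omega_2$-splitting. Foreman, Magidor and Shelah \cite{FMS}, in proving that MM implies $2^{\aleph_0}=\aleph_2$, show the following. For each nonempty $r\subseteq\omega$ there is $\delta<\omega_2$ of cofinality $\omega_1$ such that
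$$r=\{k<\omega\mid S_k\cap\delta\text{ is stationary in }\delta\}.$$
By Lemma \ref{lem:basic}(2), $r\in N$. So $N$ has $\aleph_2$ reals, and $\psi(\omega_1,\omega)$ fails. But the proof of Theorem \ref{thm:pfa} derived this sentence from the maximality principle.
\end{proof}

Theorem \ref{thm:mm} also shows that the present method cannot reach Martin's Maximum, since the faithful models it needs do not exist there. Theorem \ref{thm:approx} relies on a Cohen real, so it does not help with classes which add no reals. I leave the following open.

\begin{question}
For $n\geq2$, is $\Sigma_n$-correct Martin's Maximum equiconsistent with a cardinal supercompact for $C^{(n-1)}$?
\end{question}

\begin{question}
Does the $\Sigma_2$-correct forcing axiom for countably closed forcing yield an inner model with a supercompact cardinal?
\end{question}

\appendix
\section{Comparing Tight Models}

The first half of the proof below is a form of the known fact that ccc extensions have the $\omega_2$-approximation property. The second half adapts the proof of Hamkins's Uniqueness Lemma (see \cite{Go}, Section 1.6).

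\begin{lemma}\label{lem:compare}
Let $N$ and $M$ be tight models containing $\omega_2$ and $\gamma$, with $N\cap\Pow(\omega_2)\subseteq M$. Then $N\cap\Pow(\gamma)\subseteq M$.
\end{lemma}
\begin{proof}
By tightness, each model computes cardinals correctly and covers every subset of $\gamma$ of size at most $\aleph_1$ by one of its own of size at most $\aleph_1$. Let $D=([\gamma]^{\leq\aleph_1})^M$. We first show that if $X\subseteq\gamma$ and $X\cap a\in M$ for all $a\in D$, then $X\in M$. The same argument applies to $N$.

Let $F\in M$ be a countable-valued function with $X\cap a\in F(a)$ for all $a\in D$. Say that $a\in D$ \emph{decides} $\zeta<\gamma$ if for some $b\in D$ including $a\cup\{\zeta\}$, every $y\in F(b)$ which agrees with $X$ on $a$ also agrees with $X$ at $\zeta$.

Some $a\in D$ decides every $\zeta<\gamma$. Otherwise, choose $a_i\in D$ and $\zeta_i$ for $i<\omega_1$ so that $a_i$ includes $\{\zeta_j\mid j<i\}$ and does not decide $\zeta_i$. Let $b\in D$ include all the $a_i$. For each $i$, some $y_i\in F(b)$ agrees with $X$ on $a_i$ but not at $\zeta_i$. These $y_i$ are pairwise distinct, although $F(b)$ is countable.

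Fix such an $a$. Then $\zeta\in X$ iff there is $b\in D$ including $a\cup\{\zeta\}$ such that every $y\in F(b)$ with $y\cap a=X\cap a$ contains $\zeta$. This defines $X$ in $M$.

Now let $X\in N\cap\Pow(\gamma)$ and $a\in D$. Build an increasing chain of length $\omega_2$ of subsets of $\gamma$ of size at most $\aleph_1$, starting with $a$, with cofinally many terms in $N$ and cofinally many in $M$. Let $b$ be its union. On any set of size $\aleph_1$, $b$ agrees with all sufficiently late terms. So $b\in N\cap M$ by the first part.

In $N$ there is an injection $e$ of the order type of $b$ into $\omega_2$. The well-ordering which $e$ induces on its range is coded by a subset of $\omega_2$, so $e\in M$. It follows that every subset of $b$ in $N$ lies in $M$. In particular $X\cap b\in M$, and so $X\cap a\in M$. By the first part again, $X\in M$.
\end{proof}

\end{document}
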